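\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Heat kernel bounds by maxima over expanding balls]{Heat kernel bounds on smooth metric measure spaces by maxima over expanding balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K08; Secondary 53C21, 58J35.}
\keywords{Bakry-\'Emery Ricci curvature, heat kernel, Gaussian upper bound, mean value inequality, sup-convolution.}

\begin{abstract}
We give a short proof of the Gaussian upper bounds of J.-Y. Wu and P. Wu for the $f$-heat kernel under nonnegative Bakry-\'Emery Ricci curvature. A subsolution is replaced by its maximum over a ball whose radius grows linearly in time. One energy estimate for this maximum yields the pointwise bound and the Gaussian factor together, with explicit constants. The proof uses no Poincar\'e, Sobolev or Harnack inequality, no gradient estimate and no iteration.
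\end{abstract}
\maketitle

\section{Introduction and main results}

In this paper we give an elementary proof of the Gaussian upper bound for the weighted heat kernel. Consider a complete connected Riemannian manifold $(M,g)$ of dimension $n$, a smooth function $f$ on $M$, and the measure $d\mu=e^{-f}dv$. The Bakry-\'Emery Ricci curvature and the $f$-Laplacian of the smooth metric measure space $(M,g,e^{-f}dv)$ are
\[
\mathrm{Ric}_f=\mathrm{Ric}+\nabla^2f,\qquad \Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle .
\]
We write $V_f(B_x(r))$ for the $\mu$-measure of the ball $B_x(r)$ and $\|\cdot\|_2$ for the norm of $L^2(\mu)$. The $f$-heat kernel $H(x,y,t)$ is the minimal positive fundamental solution of $u_t=\Delta_fu$ with respect to $\mu$. It is symmetric, satisfies the semigroup identity, and is the increasing limit of the Dirichlet kernels $H_\Omega$ along an exhaustion of $M$ by smooth bounded domains $\Omega$; see \cite{Gr2}.

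For constant $f$, Gaussian bounds under nonnegative Ricci curvature are due to Li and Yau \cite{LY}, who derived them from their gradient estimate. Grigor'yan \cite{Gr1} and Saloff-Coste \cite{SC} showed that volume doubling and the Poincar\'e inequality suffice. J.-Y. Wu and P. Wu \cite{WuWu} took this route when $\mathrm{Ric}_f\geq0$. They pass from volume comparison to a Poincar\'e inequality and a Sobolev inequality, reach a mean value inequality by two iterations, and combine it with an integral estimate of Davies.

The shortest earlier route known to us is that of Gong and Wang \cite{GW}, which Tamanini \cite{Ta} extended to nonsmooth spaces. It starts from the commutation inequality $|\nabla e^{t\Delta_f}\varphi|\leq e^{t\Delta_f}|\nabla\varphi|$, whose proof on a noncompact manifold needs the Bochner formula and an argument at infinity. An interpolation along the semigroup turns this into the dimension-free Harnack inequality of F.-Y. Wang \cite{Wa}, which is then combined with an $L^p$ integral maximum principle for $p<2$ close to $2$. This already gives \eqref{main1} below with some constant depending only on $\epsilon$.

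We prove the following form of the theorem of Wu and Wu.

\begin{theorem}\label{Main}
Suppose that $(M,g,e^{-f}dv)$ is complete, of dimension $n$, and $\mathrm{Ric}_f\geq0$. Then for all $x,y\in M$, $t>0$ and $\epsilon>0$,
\begin{equation}\label{main1}
H(x,y,t)\leq\frac{e^{1+16/\epsilon}}{V_f(B_x(\sqrt t))^{1/2}\,V_f(B_y(\sqrt t))^{1/2}}
\exp\left(-\frac{d^2(x,y)}{(4+\epsilon)t}\right).
\end{equation}
Moreover, given $o\in M$ and $R>0$, put $A(R)=\sup_{B_o(3R)}|f|$. If $x,y\in B_o(R/2)$ and $0<t<R^2/4$, then
\begin{equation}\label{main2}
H(x,y,t)\leq\frac{e^{1+16/\epsilon}\,e^{2A(R)}}{V_f(B_x(\sqrt t))}
\left(\frac{d(x,y)}{\sqrt t}+1\right)^{\frac n2}
\exp\left(-\frac{d^2(x,y)}{(4+\epsilon)t}\right).
\end{equation}
\end{theorem}

This contains both assertions of \cite[Theorem 1.1]{WuWu}, with $c_1=c_3=e^{1+16/\epsilon}$, $c_2=0$ and $c_4=2$ in the notation used there.

An energy estimate controls only an integral, and the work in the earlier proofs lies in passing from the integral to a value at a point. We avoid that passage by applying the energy estimate to
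\[
U(z,t)=\max_{d(x,z)\leq ct}u(x,t)
\]
instead of the subsolution $u$. The two functions agree at $t=0$. At a later time $U(\cdot,t)\geq u(x,t)$ on the whole ball $B_x(ct)$, so an integral bound for $U$ \emph{is} a pointwise bound for $u$. A variation of arc length shows that
\[
U_t\leq\Delta_fU+c|\nabla U|,
\]
and the extra term is absorbed by completing the same square that produces the Gaussian factor. All of this concerns compactly supported functions, so nothing has to be justified at infinity. Apart from the properties of $H$ listed above, we use only textbook facts: the first variation formula, the Jacobi and Riccati equations, Rademacher's theorem, and the invariance of the Liouville measure under the geodesic flow.

\begin{remark}
The ingredients have the following precedents. Maxima over balls of variable radius were used by Caffarelli \cite{Ca} for free boundary problems. That a lower Ricci bound makes sup-convolution preserve subsolutions is a known principle; see Mondino and Semola \cite{MS} and the references there. For a fixed radius, Lemma \ref{ballmax} is a differential version of the $L^\infty$-Wasserstein contraction of the heat flow \cite{RS,Ku}; compare \cite[Theorem 3.2]{BGL}. The parallel variation in its proof is the one used in couplings of Brownian motions and in two-point maximum principles \cite{AC}. Closing a distance at a prescribed speed is also the idea behind Wang's Harnack inequality \cite{Wa,ATW}. The exponential weight is due to Gaffney \cite{Ga} and Davies \cite{Da}, and the final splitting of the kernel at time $t/2$ is standard \cite{Da,Gr2}. What we have not found in the literature is the energy estimate for the maximum over expanding balls.
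\end{remark}

Unlike \eqref{main1}, estimate \eqref{main2} has to depend on $f$.

\begin{example}
On the steady Gaussian soliton $M=\mathbb R$, $f(x)=kx$, $k>0$, the explicit kernel (cf.\ \cite{WuWu}) gives $H(0,k,1)=(4\pi)^{-1/2}$, while $V_f(B_0(1))=2k^{-1}\sinh k$. Letting $k\to\infty$, we see that \eqref{main2} fails without the factor $e^{2A(R)}$.
\end{example}

Section \ref{sec2} contains the volume comparison, the differential inequality for $U$, and the resulting mean value inequality. In Section \ref{sec3} we deduce Theorem \ref{Main}.

\section{Volume comparison and a mean value inequality}\label{sec2}

From now on $(M,g,e^{-f}dv)$ is complete and $\mathrm{Ric}_f\geq0$. We begin with the volume comparison of Wei and Wylie \cite{WW}, and include their argument. It serves only to pass from \eqref{main1} to \eqref{main2}.

\begin{lemma}\label{vol}
If $\lambda\geq1$ and $|f|\leq A$ on $B_y(\lambda r)$, then
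\[
V_f(B_y(\lambda r))\leq e^{4A}\lambda^n\,V_f(B_y(r)).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{vol}]
In polar coordinates at $y$ write $dv=J(s,\theta)\,ds\,d\theta$, with $J=0$ from the cut point on. Before the cut point, $m=J'/J$ satisfies the Riccati inequality $m'+m^2/(n-1)\leq-\mathrm{Ric}(\partial_s,\partial_s)\leq f''$. Hence
\[
(s^2m)'\leq n-1+s^2f'',
\]
which is also true for $n=1$, where $m=0$. Put $\bar f(s)=\frac1s\int_0^sf$. Integrating from $0$, we get $m-f'\leq(n-1)/s-2\bar f'$, so $s^{1-n}Je^{-f+2\bar f}$ is nonincreasing in $s$. Since $|\bar f|\leq A$,
\[
(Je^{-f})(\lambda s,\theta)\leq e^{4A}\lambda^{n-1}(Je^{-f})(s,\theta),\qquad 0<s<r.
\]
Integration in $s$ and $\theta$ gives the lemma.
\end{proof}

By a \emph{subsolution} we mean a smooth compactly supported function $u\geq0$ on $M\times[0,T]$ with $u_t\leq\Delta_fu$. For such $u$ and a constant $c>0$, set
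\[
U(z,t)=\max_{d(x,z)\leq ct}u(x,t).
\]
Then $U$ has compact support. It is also Lipschitz, because each point of the closed ball $\overline B_z(ct)$ is within distance $d(z,z')+c|t-t'|$ of $\overline B_{z'}(ct')$. In particular $U$ is differentiable almost everywhere.

\begin{lemma}\label{ballmax}
The inequality $U_t\leq\Delta_fU+c|\nabla U|$ holds weakly: for almost every $t$ and every compactly supported Lipschitz function $\phi\geq0$ on $M$,
\begin{equation}\label{weak}
\int_M\phi\,U_t\,d\mu\leq\int_M\big(c\,\phi|\nabla U|-\langle\nabla\phi,\nabla U\rangle\big)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{ballmax}]
\emph{Step 1}. We first vary the radius. Let $U$ be differentiable at $(z,t)$, $0<t<T$, and choose $x$ with $U(z,t)=u(x,t)$ and $\ell:=d(z,x)\leq ct$. Let $\gamma:\mathbb R\to M$ be a unit speed geodesic with $\gamma(0)=z$ and $\gamma(\ell)=x$. Then
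\[
\nabla u(x,t)=a\gamma'(\ell)\quad\text{for some }a\geq0 .
\]
Indeed, if $\ell<ct$ the maximum is interior and $a=0$. If $\ell=ct$, then by the first variation formula every $\xi\in T_xM$ with $\langle\xi,\gamma'(\ell)\rangle<0$ points into the ball, so $\langle\xi,\nabla u\rangle\leq0$ for all such $\xi$.

For small $|h|$ we have $U(z,t+h)\geq u(\gamma(\ell+ch),t+h)$, with equality at $h=0$. Therefore
\begin{equation}\label{time}
U_t(z,t)=u_t(x,t)+ca\leq\Delta_fu(x,t)+ca .
\end{equation}

\emph{Step 2}. Next we vary the center, omitting $t$ from the notation. Extend a unit vector $\theta\in T_zM$ to a parallel field $E$ along $\gamma$, and for small $h>0$ put
\[
\gamma_h(s)=\exp_{\gamma(s)}(hE(s)),\qquad K(s)=\langle\mathrm{Rm}(E,\gamma')\gamma',E\rangle .
\]
The error terms below are Taylor remainders of smooth functions, so they are uniform for $z$ in a compact set, $\ell\leq cT$, and all unit vectors $\gamma'(0)$ and $\theta$. For fixed $s$, the field $h\mapsto\gamma_h'(s)$ is a Jacobi field with initial value $\gamma'(s)$ and initial derivative $\nabla_{\gamma'}E=0$. By the Jacobi equation,
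\[
|\gamma_h'(s)|=1-\frac{h^2}{2}K(s)+O(h^3).
\]
Thus, with $\ell_h=\ell+\frac{h^2}2\int_0^\ell K\,ds$, the curve $\gamma_h|_{[0,\ell_h]}$ starts at $\exp_z(h\theta)$ and has length $\ell+O(h^3)$. Its endpoint is therefore within $O(h^3)$ of the ball of radius $ct$ about $\exp_z(h\theta)$, and Taylor's formula gives
\begin{equation}\label{taylor}
\begin{aligned}
U(\exp_z(h\theta))&\geq u(\gamma_h(\ell_h))+O(h^3)\\
&=U(z)+ha\langle\gamma'(0),\theta\rangle\\
&\quad+\frac{h^2}2\left(\nabla^2u(E(\ell),E(\ell))+a\int_0^\ell K\,ds\right)+O(h^3).
\end{aligned}
\end{equation}
Since $\theta$ is arbitrary, the first order terms show that $\nabla U(z)=a\gamma'(0)$. In particular $|\nabla U|(z)=a$.

Write $D_hU(z,\theta)=\big(U(\exp_z(h\theta))-U(z)\big)/h$, and let $d\theta$ be the uniform probability measure on the unit sphere $S_zM$. Averaging \eqref{taylor} over $\theta$, and then using $\mathrm{Ric}(\gamma',\gamma')\geq-(f\circ\gamma)''$ and \eqref{time}, we obtain
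\begin{equation}\label{mean}
\begin{aligned}
\frac{2n}{h}\int_{S_zM}D_hU\,d\theta
&\geq\Delta u(x)+a\int_0^\ell\mathrm{Ric}(\gamma',\gamma')\,ds+O(h)\\
&\geq\Delta_fu(x)+\langle\nabla f,\nabla U\rangle(z)+O(h)\\
&\geq\big(U_t-c|\nabla U|+\langle\nabla f,\nabla U\rangle\big)(z)+O(h).
\end{aligned}
\end{equation}

\emph{Step 3}. Finally we integrate by parts. For almost every $t$, \eqref{mean} holds at almost every $z$. Put $\eta=\phi e^{-f}$. Following the geodesic flow for time $h$ and then reversing the velocity preserves the Liouville measure $d\theta\,dv$ on the unit tangent bundle $SM$, and exchanges the points $z$ and $\exp_z(h\theta)$. Hence
\[
\frac{2n}{h}\int_{SM}\eta\,D_hU\,d\theta\,dv=-n\int_{SM}D_h\eta\,D_hU\,d\theta\,dv .
\]
As $h\to0$, the right side tends to $-\int_M\langle\nabla\eta,\nabla U\rangle\,dv$ by dominated convergence. So \eqref{mean} yields
\[
-\int_M\langle\nabla\eta,\nabla U\rangle\,dv\geq\int_M\phi\,\big(U_t-c|\nabla U|+\langle\nabla f,\nabla U\rangle\big)\,d\mu .
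\]
Since $\nabla\eta=e^{-f}(\nabla\phi-\phi\nabla f)$, the terms containing $\nabla f$ cancel, and \eqref{weak} follows.
\end{proof}

One energy estimate now gives a mean value inequality which already carries the exponential weight.

\begin{proposition}\label{mvi}
Let $u$ be a subsolution on $M\times[0,T]$ and let $\psi$ be an $\alpha$-Lipschitz function on $M$, $\alpha\geq0$. Then for all $x\in M$ and $r>0$,
\[
e^{\psi(x)}u(x,T)\leq C_x\,\|e^\psi u(\cdot,0)\|_2,\qquad
C_x:=\frac{\exp\big(\alpha^2T+2\alpha r+\frac{r^2}{4T}\big)}{V_f(B_x(r))^{1/2}} .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{mvi}]
Take $c=r/T$. The function $I(t)=\int_MU^2e^{2\psi}d\mu$ is Lipschitz, and \eqref{weak} with $\phi=Ue^{2\psi}$ gives, for almost every $t$,
\[
\frac12I'\leq\int_M\big((c+2\alpha)U|\nabla U|-|\nabla U|^2\big)e^{2\psi}d\mu
\leq\Big(\alpha+\frac c2\Big)^2I .
\]
On $B_x(r)$ we have $U(\cdot,T)\geq u(x,T)$ and $\psi\geq\psi(x)-\alpha r$. Since $U(\cdot,0)=u(\cdot,0)$, it follows that
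\[
e^{\psi(x)-\alpha r}\,u(x,T)\,V_f(B_x(r))^{1/2}\leq I(T)^{1/2}
\leq e^{(\alpha+\frac r{2T})^2T}\,\|e^\psi u(\cdot,0)\|_2 .\qedhere
\]
\end{proof}

\section{Gaussian upper bounds for the $f$-heat kernel}\label{sec3}

In this section we apply Proposition \ref{mvi} once at $x$ and once at $y$.

\begin{proof}[Proof of Theorem \ref{Main}]
In the notation of Proposition \ref{mvi}, we claim that
\begin{equation}\label{L2}
\big\|e^{\psi(x)-\psi}H(x,\cdot,T)\big\|_2\leq C_x .
\end{equation}
Let $0\leq\varphi\in C_0^\infty(M)$, let $\Omega$ be a smooth bounded domain containing $x$ and $\operatorname{supp}\varphi$, and let $w$ solve the $f$-heat equation in $\Omega$ with initial value $\varphi$ and zero boundary values. For $\delta>0$, choose a smooth convex function $\chi\geq0$ which vanishes near $0$ and satisfies $s-\delta\leq\chi(s)\leq s$ for $s\geq0$. Then $\chi(w)$, extended by zero, is a subsolution, so
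\[
e^{\psi(x)}\big(w(x,T)-\delta\big)\leq C_x\|e^\psi\varphi\|_2 .
\]
Letting $\delta\to0$ and $\Omega\uparrow M$, we get
\[
e^{\psi(x)}\int_MH(x,\cdot,T)\,\varphi\,d\mu\leq C_x\|e^\psi\varphi\|_2 .
\]
The functions $e^\psi\varphi$ are dense among the nonnegative functions in $L^2(\mu)$, so \eqref{L2} follows by duality.

Now write $d=d(x,y)$, and take $T=t/2$ and $\psi=\alpha\,d(\cdot,y)$. By the semigroup identity, the Cauchy-Schwarz inequality, and \eqref{L2} for the pairs $(x,\psi)$ and $(y,-\psi)$,
\[
e^{\alpha d}H(x,y,t)=\int_Me^{\psi(x)-\psi}H(x,\cdot,T)\;e^{\psi-\psi(y)}H(y,\cdot,T)\,d\mu\leq C_xC_y .
\]
The exponent in $e^{-\alpha d}C_xC_y$ is $\alpha^2t-\alpha(d-4r)+r^2/t$. Choosing $\alpha=(d-4r)_+/(2t)$, we obtain for every $r>0$
\begin{equation}\label{allr}
H(x,y,t)\leq\frac{1}{V_f(B_x(r))^{1/2}\,V_f(B_y(r))^{1/2}}
\exp\left(\frac{r^2}{t}-\frac{(d-4r)_+^2}{4t}\right).
\end{equation}
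Since $d\leq(d-4r)_++4r$, the Cauchy-Schwarz inequality gives
\[
\frac{d^2}{4+\epsilon}\leq\frac{(d-4r)_+^2}{4}+\frac{16r^2}{\epsilon},
\]
and \eqref{allr} with $r=\sqrt t$ implies \eqref{main1}.

Finally, if $x,y\in B_o(R/2)$ and $0<t<R^2/4$, then $B_x(\sqrt t)\subset B_y(d+\sqrt t)\subset B_o(3R)$. By Lemma \ref{vol},
\[
V_f(B_x(\sqrt t))\leq e^{4A(R)}\left(\frac d{\sqrt t}+1\right)^nV_f(B_y(\sqrt t)).
\]
Inserting this in \eqref{main1} proves \eqref{main2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.

\bibitem{ATW} M. Arnaudon, A. Thalmaier and F.-Y. Wang, \emph{Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below}, Bull. Sci. Math. \textbf{130} (2006), 223--233.

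\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{On Harnack inequalities and optimal transportation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{14} (2015), 705--727; arXiv:1210.4650.

\bibitem{Ca} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I: Lipschitz free boundaries are $C^{1,\alpha}$}, Rev. Mat. Iberoamericana \textbf{3} (1987), 139--162.

\bibitem{Da} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. \textbf{109} (1987), 319--333.

\bibitem{Ga} M. P. Gaffney, \emph{The conservation property of the heat equation on Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{12} (1959), 1--11.

\bibitem{GW} F.-Z. Gong and F.-Y. Wang, \emph{Heat kernel estimates with application to compactness of manifolds}, Q. J. Math. \textbf{52} (2001), 171--180.

\bibitem{Gr1} A. Grigor'yan, \emph{The heat equation on noncompact Riemannian manifolds}, Mat. Sb. \textbf{182} (1991), 55--87.

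\bibitem{Gr2} A. Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds}, AMS/IP Stud. Adv. Math. \textbf{47}, Amer. Math. Soc., 2009.

\bibitem{Ku} K. Kuwada, \emph{Duality on gradient estimates and Wasserstein controls}, J. Funct. Anal. \textbf{258} (2010), 3758--3774.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{MS} A. Mondino and D. Semola, \emph{Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds}, arXiv:2107.12344.

\bibitem{RS} M.-K. von Renesse and K.-T. Sturm, \emph{Transport inequalities, gradient estimates, entropy, and Ricci curvature}, Comm. Pure Appl. Math. \textbf{58} (2005), 923--940.

\bibitem{SC} L. Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack inequalities}, Internat. Math. Res. Notices (1992), no. 2, 27--38.

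\bibitem{Ta} L. Tamanini, \emph{From Harnack inequality to heat kernel estimates on metric measure spaces and applications}, arXiv:1907.07163.

\bibitem{Wa} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields \textbf{109} (1997), 417--424.

\bibitem{WW} G. Wei and W. Wylie, \emph{Comparison geometry for the Bakry-Emery Ricci tensor}, J. Differential Geom. \textbf{83} (2009), 377--405.

\bibitem{WuWu} J.-Y. Wu and P. Wu, \emph{Heat kernel on smooth metric measure spaces with nonnegative curvature}, Math. Ann. \textbf{362} (2015), 717--742.

\end{thebibliography}

\end{document}
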